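\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\dimv}{{\bf dim}\,}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bM}{{\bf M}}
\newcommand{\NN}{{\bf N}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
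\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Sheaves on curves with simple singularities]{Desingularization of moduli spaces of sheaves on curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of torsion-free sheaves of arbitrary rank on a curve with ADE singularities, and the closures of all their strata, are desingularized by moduli spaces of modules over the Auslander order of the curve. In every characteristic this yields rational resolutions of the normalizations, and a crepant one for the closure of the locus of vector bundles.
\end{abstract}
\maketitle

\section{Introduction}

Torsion-free sheaves are the objects which compactify the moduli spaces of vector bundles on a singular projective curve $X$. In rank one they form the compactified Jacobians, which occur as singular fibres of the Hitchin system. In higher rank they form the spaces $U_X(r,d)$ of \cite{Se}, which serve as degenerations of the moduli spaces of bundles on smooth curves. If $X$ is integral with planar singularities, every torsion-free sheaf is a limit of vector bundles \cite{Re}. The resulting spaces are singular, and in general not normal, along the boundary.\\[1ex]
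For nodal curves these singularities are well understood \cite{Se,Fa}. They are resolved by a second moduli problem, namely by the construction of \cite{OS} in rank one and by the generalized parabolic bundles of \cite{Bh} in any rank. The presentation schemes of \cite{AK} treat nodes and ordinary cusps in rank one. In characteristic zero, the normalization of $U_X(r,d)$ for a nodal curve has rational singularities; this is a main ingredient in the factorization theorems of \cite{NR,Su}.\\[1ex]
It is a natural problem to extend this picture to all simple singularities, that is, to the types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. For rank one it was taken up in \cite{Co} by means of parabolic modules, see also \cite{GO} for double points, but the spaces obtained there are in general still singular. To our knowledge, for types $D$ and $E$ no general modular desingularization has been available even in rank one, and it was not known whether the normalization is Cohen--Macaulay.\\[1ex]
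We solve this problem for all simple singularities, all ranks and all characteristics (Theorem \ref{main}). The stack of torsion-free sheaves of rank $r$ is stratified by the isomorphism types of the completed stalks. We show that the closure of every stratum is desingularized by a stack of torsion-free modules over a sheaf of orders on $X$. The higher direct images of the structure sheaf and of the canonical sheaf vanish. Hence the normalization of the closure is Cohen--Macaulay, and has rational singularities in characteristic zero. For the stratum of vector bundles, the normalization is Gorenstein and the desingularization is crepant. This applies to compactified Jacobians, to the spaces $U_X(r,d)$ with $r$ and $d$ coprime, and to Hilbert and Quot schemes of points.\\[1ex]
The proof also describes the normalization explicitly. The branches at a sheaf $F$ of the closure of the stratum of type $M$ correspond bijectively to the ways of writing $[F]-[M]$ as a sum of Auslander--Reiten relations. The fibre belonging to each branch is a connected quiver Grassmannian. In particular we obtain the closure order of the strata; the connection between these relations and degenerations of modules was studied in \cite{Yo2}.\\[1ex]
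The order in question is locally the Auslander algebra of the singularity, which has global dimension two \cite{AR}; such sheaves of orders were used in \cite{BD} to study derived categories. The technique of desingularizing a Grassmannian of submodules by one over an algebra of global dimension two, with smoothness read off from the Euler form, is due to \cite{CFR} and was developed in \cite{KS,CS} for finite dimensional algebras. Our vanishing theorem applies the weight argument of \cite{Te,HL} to each term of a Koszul complex; compare the use of the Euler form for Dynkin quivers in \cite{LW}. The required estimate holds because the Auslander--Reiten translation of a plane curve is an involution, which forces the relevant quadratic form to be weakly positive.\\[1ex]
Section \ref{s2} recalls the facts on lattices that we need, and Section \ref{s3} studies the Euler form. In Section \ref{s4} we write down equations for a local model. Section \ref{s5} contains the vanishing theorem, Section \ref{s6} the global construction and the main result, and Section \ref{s7} some examples.

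\section{Reminder on lattices over simple curve singularities}\label{s2}

Let $k$ be an algebraically closed field of any characteristic, and let $R=k[[x,y]]/(f)$ be reduced and singular, with maximal ideal $\mathfrak m$. A \emph{lattice} is a finitely generated torsion-free $R$-module. It has \emph{rank $r$} if it has rank $r$ on every branch. We call $R$ \emph{simple} if there are only finitely many indecomposable lattices up to isomorphism. These are precisely the ADE singularities \cite{GK,KiS}; the classification will only be used in the examples.\\[1ex]
Assume that $R$ is simple, with indecomposable lattices $M_0=R,M_1,\ldots,M_n$. Our reference for the following facts is \cite{Yo}. Since $R$ is Gorenstein, $\Ext^i_R(M,R)=0$ for all lattices $M$ and all $i>0$. For $j\geq1$ there is an almost split sequence
$$0\to M_{\tau j}\to E_j\to M_j\to0,$$
and $M_{\tau j}$ is the first syzygy of $M_j$. Minimal free resolutions of these modules have period two \cite{Ei}, so $\tau$ is an involution of $\{1,\ldots,n\}$.\\[1ex]
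Let $K(R)$ be the free abelian group on $[M_0],\ldots,[M_n]$. A lattice $M\simeq\bigoplus M_j^{m_j}$ is determined by its class $[M]=\sum m_j[M_j]$. We call $M$ \emph{symmetric} if $m_j=m_{\tau j}$ for all $j\geq1$; free lattices are symmetric. We regard $\NN^n$ as the set of vectors in $\NN^{n+1}$ with vanishing $0$-th entry. The \emph{Auslander--Reiten relations} and their sums are
$$\rho_j=[M_j]-[E_j]+[M_{\tau j}],\qquad\rho(\ba)=\sum_{j\geq1}a_j\rho_j\quad(\ba\in\NN^n).$$
Put $G=\bigoplus_{j=0}^nM_j$ and $\Gamma=\End_R(G)$, with primitive idempotents $e_0,\ldots,e_n$. All $\Gamma$-modules are finitely generated right modules. We write $N_j=Ne_j$, so that $N_0$ is an $R$-module. The exact functor $N\mapsto N_0$ has the right adjoint
$$F\mapsto\wh F=\Hom_R(G,F),$$
which restricts to an equivalence between lattices and projective $\Gamma$-modules. The simple top $S_j$ of $\wh M_j$ has the projective resolution
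\begin{equation}\label{res}
0\to\wh M_{\tau j}\to\wh E_j\to\wh M_j\to S_j\to0\quad(j\geq1),\qquad0\to\wh{\mathfrak m}\to\wh R\to S_0\to0.
\end{equation}
Thus $\Gamma$ has global dimension two.

\section{The order $\Gamma$ and its Euler form}\label{s3}

Fix $r\geq1$ and put $P=\wh{R^r}=(e_0\Gamma)^r$. For a lattice $F$, let $\sHom(G,F)$ be the quotient of $\wh F$ by the maps factoring through a free module. This $\Gamma$-module has finite length and is killed by $e_0$.

\begin{lem}\label{sub}
Let $F\subset R^r$ be a submodule of finite colength.
\begin{enumerate}
\item The submodules $N\subset P$ with $N_0=F$ are the preimages in $\wh F$ of the submodules of $\sHom(G,F)$.
\item The module $P/\wh F$ has no non-zero submodule killed by $e_0$.
\item For $N$ as in {\rm(1)} and all $i>0$, we have $\Ext^i_\Gamma(N,P/N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $P/\wh F$ embeds into $\Hom_R(G,R^r/F)$. By adjunction, a map to the latter module vanishes if its $0$-th component does. This proves (2), and shows that $N_0=F$ implies $N\subset\wh F$. A submodule $N\subset\wh F$ satisfies $N_0=F$ if and only if it contains $\wh Fe_0\Gamma$, the module of maps factoring through a free module. This proves (1).

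As a submodule of a projective module, $N$ has projective dimension at most one. An extension of $N$ by $P$ splits if its $0$-th component does, again by adjunction. So $\Ext^1_\Gamma(N,P)$ embeds into $\Ext^1_R(F,R^r)=0$. Now (3) follows from the exact sequence $\Ext^1(N,P)\to\Ext^1(N,P/N)\to\Ext^2(N,N)$.
\end{proof}

Taking projective resolutions, we attach to every $\Gamma$-module $N$ a class $[N]\in K(R)$. It is additive on exact sequences and satisfies $[\wh M]=[M]$ for lattices $M$. By (\ref{res}), $[S_j]=\rho_j$ for $j\geq1$. In the situation of Lemma \ref{sub} we therefore have
\begin{equation}\label{class}
[N]=[F]-\rho(\ba),\qquad\text{where }\ba=\dimv\wh F/N\in\NN^n.
\end{equation}
The Euler form $\langle N,N'\rangle=\sum_i(-1)^i\dim\Ext^i_\Gamma(N,N')$ is defined as soon as one argument has finite length, and such an argument may be replaced by its dimension vector. The number $\langle N,S_j\rangle$ is the coefficient of $[M_j]$ in $[N]$. Moreover
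\begin{equation}\label{dual}
\langle S_j,N\rangle=\langle N,S_{\tau j}\rangle\qquad(j\geq1).
\end{equation}
Indeed, it suffices to check this for $N=\wh M_i$. By (\ref{res}), the left hand side is then the dimension of the cokernel of $\Hom_R(E_j,M_i)\to\Hom_R(M_{\tau j},M_i)$, which is $\delta_{i,\tau j}$ by the almost split property.

\begin{prop}\label{pos}
We have $\langle\ba,\ba\rangle>0$ for all non-zero $\ba\in\NN^n$. In particular, $\rho(\ba)\neq0$.
\end{prop}

\begin{proof}
All indices in this proof range over $1,\ldots,n$. From (\ref{dual}) and $\tau^2=1$ we get
$$\langle\ba,\ba\rangle=\langle\ba,\tau\ba\rangle=\langle\tau\ba,\tau\ba\rangle=\langle\tau\ba,\ba\rangle.$$
Hence $4\langle\ba,\ba\rangle=\langle\bb,\bb\rangle$ for the non-zero $\tau$-invariant vector $\bb=\ba+\tau\ba$.

Let $c_{ij}$ be the multiplicity of $M_j$ in $E_i$, so that $\langle S_i,S_j\rangle=\delta_{ij}+\delta_{\tau i,j}-c_{ij}$. By (\ref{dual}) we have $c_{ji}=c_{i,\tau j}$ and $c_{\tau i,\tau j}=c_{ij}$. Let $\mu_i>0$ be the sum of the ranks of $M_i\oplus M_{\tau i}$ on all branches. Adding up ranks in the almost split sequences ending in $M_i$ and $M_{\tau i}$, we find
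$$\sum_jc_{ji}\mu_j=\sum_jc_{ij}\mu_j=2\mu_i-\gamma_i,$$
where $\gamma_i\geq0$ is the contribution of the free summands of $E_i\oplus E_{\tau i}$. Therefore
$$\langle\bb,\bb\rangle=2\sum_ib_i^2-\sum_{i,j}c_{ij}b_ib_j=\frac12\sum_{i,j}c_{ij}\mu_i\mu_j\Big(\frac{b_i}{\mu_i}-\frac{b_j}{\mu_j}\Big)^2+\sum_i\frac{\gamma_ib_i^2}{\mu_i}\geq0.$$
Suppose that equality holds, and let $i$ lie in the support $J$ of $\bb$. Then $E_i$ is a sum of lattices $M_j$ with $j\in J$. Since $\wh E_i$ surjects onto the radical of $\wh M_i$, induction shows that the radical layers of $\wh M_i$ only involve the $S_j$ with $j\in J$. This contradicts $\wh M_ie_0=M_i\neq0$.

Finally, $\langle\ba,\_\rangle$ only depends on $\rho(\ba)$, which gives the last claim.
\end{proof}

The use of the function $\mu$ follows the method of subadditive functions of \cite{HPR}. For $\bv\in\NN^{n+1}$ we put $\delta(\bv)=rv_0-\langle\bv,\bv\rangle$.

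\begin{cor}\label{ineq}
Let $F\subset R^r$ have finite colength. Let $\ba\in\NN^n$ be such that $[F]-\rho(\ba)$ is the class of a lattice $M=\bigoplus M_j^{m_j}$, and put $\bv=\dimv P/\wh F+\ba$. Then
$$\langle\bv,S_j\rangle=-m_j,\qquad\langle S_j,\bv\rangle=-m_{\tau j}\qquad(j\geq1),$$
and every non-zero $\bb\in\NN^n$ with $\bb\leq\bv$ satisfies
$$\langle\bv-\bb,\bb\rangle<0,\qquad\langle\bb,\bv-\bb\rangle<0,\qquad\delta(\bv-\bb)<\delta(\bv).$$
\end{cor}

\begin{proof}
A module of dimension vector $\bv$ has class $r[R]-[M]$. Together with (\ref{dual}), this gives the two equalities. Thus $\langle\bv,\bb\rangle\leq0$ and $\langle\bb,\bv\rangle\leq0$, and the inequalities follow from $\langle\bb,\bb\rangle>0$.
\end{proof}

\section{The local model and its equations}\label{s4}

Let $C$ be a reduced affine curve with a point $x$ at which the completed local ring is $R$. After passing to an \'etale neighbourhood, we assume that the branches at $x$ lie on distinct irreducible components. Each $M_j$ has finite colength in a direct sum of completed local rings of these components. So it is the completed stalk of a coherent sheaf $G_j$, where we take $G_0=\cO_C$. The algebra $A=\End(\bigoplus G_j)$ is finite over $k[C]$, contains the $e_j$, and has completion $\Gamma$ at $x$.\\[1ex]
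Let $\Quot^\bv_A$ be the scheme of quotient modules $V$ of $(e_0A)^r$ of dimension vector $\bv$, and let $\Quot^{v_0}_C$ be the scheme of quotients of $\cO_C^r$ of length $v_0$. The morphism
$$\pi_\bv:\Quot^\bv_A\to\Quot^{v_0}_C,\qquad V\mapsto V_0,$$
is projective, because $V$ is a quotient of $V_0\otimes_{k[C]}e_0A$.\\[1ex]
Fix $F\subset R^r$ of finite colength and $\ba\in\NN^n$, and put $\bv=\dimv P/\wh F+\ba$. By Lemma \ref{sub}, the fibre of $\pi_\bv$ over $R^r/F$ is, as a variety, the quiver Grassmannian
$$\Phi=\Gr^\ba(\sHom(G,F))$$
of quotient modules of dimension vector $\ba$. We now describe a neighbourhood of $\Phi$ by equations.\\[1ex]
Choose a finite quiver $\mathcal Q$ with vertices $0,\ldots,n$ and a surjection $k\mathcal Q\to A$ whose arrows annihilate $S=\bigoplus S_j$. Let $I$ be its kernel and $\mathfrak n$ the ideal generated by the arrows. There is the standard exact sequence (compare \cite{Bo})
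$$0\to\Tor_2^A(S,S)\to I/(I\mathfrak n+\mathfrak nI)\to\mathfrak n/\mathfrak n^2\to\Tor_1^A(S,S)\to0.$$
For all $i,j$, lift a basis of $e_i(I/(I\mathfrak n+\mathfrak nI))e_j$ to $e_iIe_j$, and call these finitely many elements the \emph{relations} from $i$ to $j$. The ideal $I'$ which they generate satisfies $I\subset I'+\mathfrak n^m$ for all $m$. The groups $\Ext^*(S_i,S_j)$ are the same over $A$ and over $\Gamma$, and are dual to $e_i\Tor^A_*(S,S)e_j$. Hence
\begin{equation}\label{euler}
\langle S_i,S_j\rangle=\delta_{ij}-\#\{\text{arrows }i\to j\}+\#\{\text{relations }i\to j\}.
\end{equation}
Put $V_0=R^r/F$, choose vector spaces $V_j$ of dimension $v_j$ for $j\geq1$, and define
$$Y=\Hom(k^r,V_0)\oplus\bigoplus_{\text{arrows }i\to j}\Hom(V_i,V_j),\qquad W=\bigoplus_{\text{relations }i\to j}\Hom(V_i,V_j).$$
These are representations of $H=\prod_{j\geq1}\GL(V_j)$; note that the vertex $0$ is omitted. The relations define an equivariant morphism $s:Y\to W$.\\[1ex]
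Let $Y^s\subset Y$ be the open subset where the representation of $\mathcal Q$ is generated by $V_0$. It is the stable, and also the semistable, locus for a character of $H$. By \cite{Ki}, it is a principal $H$-bundle over a smooth variety, and
$$g:Y^s/H\to\Spec k[Y]^H$$
is projective. Let $Z\subset Y^s/H$ be the zero scheme of $s$. Let $y_0\in Y$ be a point representing the module $P/\wh F\oplus\bigoplus S_j^{a_j}$, with the canonical map $k^r\to V_0$. Then $s(y_0)=0$. We denote by $t_0$ the image of $y_0$ in $\Spec k[Y]^H$.

\begin{prop}\label{model}
The following holds:
\begin{enumerate}
\item $Z\cap g^{-1}(t_0)=\Phi$ as sets.
\item Near $\Phi$, the scheme $Z$ is the frame bundle of the tautological bundle $V_0$ on $\Quot_A^\bv$.
\item Near $\Phi$, the scheme $Z$ is smooth of codimension $\dim W$ in $Y^s/H$, and $\Quot^\bv_A$ is smooth of dimension $\delta(\bv)$.
\end{enumerate}
\end{prop}

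\begin{proof}
The frame bundle in (2) is the locally closed subscheme of $Z$ on which all of $I$ acts as zero and the image of $k^r$ generates the representation. We embed $\Phi$ into it using our fixed space $V_0$. A deformation of a nilpotent representation over an Artinian ring is killed by a power of $\mathfrak n$, so on it the vanishing of $I'$ implies that of $I$. This proves (2).

A point $P/N$ of $\Phi$ has the submodule $\wh F/N$, which is killed by $e_0$, with quotient $P/\wh F$. So its $H$-orbit has $y_0$ in its closure, and it lies over $t_0$. Conversely, consider a point of $Z$ over $t_0$. All its invariants agree with those of $y_0$. Its representation $V$ is therefore nilpotent, and thus a $\Gamma$-module. The map $k^r\to V_0$ and the action on $V_0$ of the paths from $0$ to $0$ are $H$-invariant, so they are those of $y_0$. Since $V_0$ generates $V$, we get $V=P/N$ with $N_0=F$. This proves (1).

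For (3) we argue as in \cite[Proposition 7.1]{CFR}. The tangent space of $\Quot^\bv_A$ at $V=P/N$ is $\Hom_\Gamma(N,V)$. By Lemma \ref{sub}, its dimension is
$$\langle N,V\rangle=\langle P,V\rangle-\langle V,V\rangle=\delta(\bv).$$
By (2) and (\ref{euler}), the tangent space of $Z$ thus has dimension $\delta(\bv)+v_0^2=\dim Y-\dim H-\dim W$. Since $Z$ is locally defined by $\dim W$ equations, the claim follows.
\end{proof}

\section{The vanishing theorem}\label{s5}

We keep the notation of Section \ref{s4}, and assume from now on that
$$[F]-\rho(\ba)=[M]\quad\text{for a lattice }M=\bigoplus M_j^{m_j}.$$
Consider the character $\theta=\det W\otimes\det Y^*$ of $H$. By adjunction and Proposition \ref{model}, the canonical sheaf of $Z$ near $\Phi$ is the line bundle associated with $\theta$. By (\ref{euler}) and Corollary \ref{ineq},
\begin{equation}\label{theta}
\theta=\bigotimes_{j\geq1}(\det V_j)^{\langle\bv,S_j\rangle-\langle S_j,\bv\rangle}=\bigotimes_{j\geq1}(\det V_j)^{m_{\tau j}-m_j}.
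\end{equation}
For $m\geq0$ and $\varepsilon\in\{0,1\}$, let $\mathcal K_m^\varepsilon=\cO_Y\otimes\Lambda^mW^*\otimes\theta^\varepsilon$. Placed in degree $-m$, these sheaves form the Koszul complex $\mathcal K^\varepsilon$ of $s$, twisted by $\theta^\varepsilon$. This complex need not be a resolution on all of $Y$, so we treat its terms separately. We write $H^i_H$ for the cohomology of an equivariant sheaf on the quotient stack.

\begin{lem}\label{restrict}
The restriction $H^i_H(Y,\mathcal K^\varepsilon_m)\to H^i_H(Y^s,\mathcal K^\varepsilon_m)$ is bijective for all $i$, $m$ and $\varepsilon$.
\end{lem}

\begin{proof}
We follow the weight argument of \cite{Te,HL}, and spell it out because the characteristic is arbitrary. For $\bb\in\NN^n$, let $Y_\bb\subset Y$ be the locus where the subrepresentation generated by $V_0$ has dimension vector $\bv-\bb$. Then $Y_0=Y^s$, and the union of the $Y_\bb$ with $\sum b_j\leq l$ is open for every $l$. It suffices to show that the equivariant cohomology of $\mathcal K=\mathcal K_m^\varepsilon$ with supports in a non-empty $Y_\bb$, $\bb\neq0$, vanishes.

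Choose a graded decomposition $V=V'\oplus V''$ with $\dimv V''=\bb$. Let $\lambda:{\bf G}_m\to H$ act with weight $0$ on $V'$ and weight $1$ on $V''$. Its weights on $Y$, $W$ and $\mathfrak h={\rm Lie}\,H$ lie in $\{0,\pm1\}$, and we denote the weight spaces by superscripts $0$ and $\pm$. Maps from $V'$ to $V''$ have weight $+1$. By (\ref{euler}) and Corollary \ref{ineq},
\begin{equation}\label{weights}
\begin{aligned}
\dim Y^+-\dim\mathfrak h^+-\dim W^+&=-\langle\bv-\bb,\bb\rangle>0,\\
\dim Y^--\dim\mathfrak h^--\dim W^-&=-\langle\bb,\bv-\bb\rangle>0.
\end{aligned}
\end{equation}
Let $H'\subset H$ be the stabilizer of $V'$. It has a Levi factor $L$ in which $\lambda$ is central, and unipotent radical $H_u\simeq\mathfrak h^-$. The points for which $V_0$ generates exactly $V'$ form a subset $Y'=T\times Y^-$, with $T$ open in $Y^0$.

The map $H\times^{H'}Y'\to Y$ is injective with image $Y_\bb$, and it is proper over the above open set for $l=\sum b_j$. It is unramified, since at each point of $Y'$ the infinitesimal action $\mathfrak h^+\to Y^+$ has kernel $\Hom_{k\mathcal Q}(V',V/V')=0$. So $Y_\bb\simeq H\times^{H'}Y'$ is smooth and closed in that open set. Its normal bundle $\nu$ has rank $c=\dim Y^+-\dim\mathfrak h^+$, and $\lambda$ acts on $\nu|_T$ with weight $1$.

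The only local cohomology sheaf of $\mathcal K$ along $Y_\bb$ sits in degree $c$. It has an exhaustive increasing equivariant filtration with quotients
$$\mathcal B_u=(S^u\nu^*)^*\otimes\det\nu\otimes\mathcal K|_{Y_\bb},\qquad u\geq0.$$
The weights of $\lambda$ on $\Lambda^mW^*$ are at least $-\dim W^+$, and its weight on $\theta$ is
$$\dim W^+-\dim W^--\dim Y^++\dim Y^-.$$
Since $\dim\mathfrak h^+=\dim\mathfrak h^-$, the weights on $\mathcal B_u|_T$ are bounded below by the first number in (\ref{weights}) if $\varepsilon=0$, and by the second if $\varepsilon=1$. So they are positive.

The functions on $Y^-$ and on $H_u$ have non-negative weights. Hence $\lambda$ has positive weights on $H^*(Y',\mathcal B_u)$, and, by the Hochschild complex, also on $H^*(H_u,H^*(Y',\mathcal B_u))$. As $\lambda$ is central in $L$, the $L$-cohomology of these modules vanishes. Thus $H^*_H(Y_\bb,\mathcal B_u)=H^*_{H'}(Y',\mathcal B_u)=0$ for all $u$, which proves the lemma.
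\end{proof}

\begin{lem}\label{good}
We have $H^i_H(Y,\mathcal K^\varepsilon_m)=0$ for $i\geq\max(m,1)$.
\end{lem}

\begin{proof}
The group in question is $H^i(H,k[Y]\otimes\Lambda^mW^*\otimes\theta^\varepsilon)$, so there is nothing to prove in characteristic zero. In general, the coordinate ring of a representation space of a quiver has a good filtration \cite{Do}. This property is preserved by twisting with a character, and it implies the vanishing of higher cohomology \cite[II.4]{Ja}. Applying this to the direct summands of $k[Y\times W^l]\otimes\theta^\varepsilon$, we see that all modules
$$k[Y]\otimes S^{u_1}W^*\otimes\cdots\otimes S^{u_l}W^*\otimes\theta^\varepsilon$$
are acyclic. This settles the case $m=0$. For $m\geq1$, the degree $m$ part of the reduced bar complex of the symmetric algebra yields an exact sequence
$$0\to\Lambda^mW^*\to(W^*)^{\otimes m}\to\cdots\to S^mW^*\to0.$$
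Its $m$ terms after the first are sums of tensor products of symmetric powers, and the claim follows.
\end{proof}

\begin{thm}\label{local}
If $[F]-\rho(\ba)$ is the class of a lattice $M$, the following holds:
\begin{enumerate}
\item The variety $\Phi=\Gr^\ba(\sHom(G,F))$ is non-empty and connected.
\item The sheaves $R^i\pi_{\bv*}\cO$ and $R^i\pi_{\bv*}\omega$ vanish near the point $R^r/F$ for all $i>0$.
\item If $M$ is symmetric, the canonical sheaf $\omega$ of $\Quot^\bv_A$ is trivial near $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{restrict}, we have isomorphisms of $k[Y]^H$-modules
$$D^{i,\varepsilon}:=H^i_H(Y,\mathcal K^\varepsilon)\simeq H^i(Y^s/H,\mathcal K^\varepsilon).$$
By Lemma \ref{good}, the terms with $m\geq1$ only contribute in negative total degree. So $D^{i,\varepsilon}=0$ for $i>0$, and $k[Y]^H\to D^{0,0}$ is surjective. Since $s(y_0)=0$, evaluation at $y_0$ defines a $k[Y]^H$-linear map $D^{0,0}\to k(t_0)$ sending $1$ to $1$. Thus $D^{0,0}$ has non-zero stalk at $t_0$.

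By Proposition \ref{model} and the properness of $g$, the complexes $\mathcal K^0$ and $\mathcal K^1$ resolve $\cO_Z$ and $\omega_Z$ over a neighbourhood of $t_0$. Hence $R^ig_*\cO_Z$ and $R^ig_*\omega_Z$ vanish at $t_0$ for $i>0$, and the stalk of $g_*\cO_Z$ is a non-zero quotient of the local ring at $t_0$. Zariski's connectedness theorem now gives (1).

By the theorem on formal functions, $\cO_Z$ and $\omega_Z$ have no higher cohomology on the completion of $Z$ along $\Phi$. By Proposition \ref{model}, this is also the completion along a fibre of the base change of $\pi_\bv$ to the frame bundle over $\Quot_C^{v_0}$. Formal functions and flat base change give (2). If $M$ is symmetric, then $\theta$ is trivial by (\ref{theta}). Restricting to a local section of the frame bundle gives (3).
\end{proof}

\section{Construction of the desingularization}\label{s6}

Let $X$ be a reduced projective curve over $k$ whose singularities are all simple. For a sheaf $\cF$ on $X$, we write $\cF_x$ for the \emph{completed} stalk at $x$. Let $\cT$ be the stack of torsion-free sheaves on $X$ of a fixed Euler characteristic and of rank $r$ on every component. A \emph{type} $\bM$ is a collection of lattices $M_x$ of rank $r$, one for each singular point $x$. Up to isomorphism there are finitely many types. Let $\cS_\bM\subset\cT$ be the set of sheaves with $\cF_x\simeq M_x$ for all singular $x$. Strata and their closures are given the reduced structure.\\[1ex]
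For each singular point, choose a lattice containing all indecomposables as direct summands. Adding further summands, we can assume that these lattices all have the same rank $l$ on all branches. Embedding them with finite colength into free modules defines a subsheaf $\cG'\subset\cO_X^l$. Put
$$\cG=\cO_X\oplus\cG',\qquad\cA=\mathcal End(\cG),$$
and let $e\in\cA$ be the projection onto $\cO_X$. At a singular point, $\cA_x$ is Morita equivalent to the algebra $\Gamma$ of that point, with $e$ corresponding to $e_0$; we use this equivalence tacitly. On the smooth locus, $\cN\mapsto\cN e$ is an equivalence from $\cA$-modules to $\cO_X$-modules.

\begin{definition}
Let $\wt\cT$ be the stack of coherent right $\cA$-modules $\cN$ which are torsion-free over $\cO_X$ and satisfy $\cN e\in\cT$. Let $\wt\cT_\bM\subset\wt\cT$ be the locus where $[\cN_x]=[M_x]$ for all singular points $x$, and define
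$$\pi_\bM:\wt\cT_\bM\to\cT,\qquad\cN\mapsto\cN e.$$
\end{definition}

We study this map on charts. For a vector bundle $\cE$ of rank $r$ and $\ell\geq0$, let $Q$ be the scheme of quotients of $\cE$ of length $\ell$. Let $\wt Q$ be the scheme of finite length quotient modules $\cV$ of $\cP=\mathcal Hom(\cG,\cE)$ such that $\cV e$ has length $\ell$. Since $\cV$ is generated by $\cV e$, its length is bounded, so $\wt Q$ is projective. For the appropriate Euler characteristic, taking kernels defines a morphism $Q\to\cT$.

\begin{lem}\label{charts}
We have $\wt Q\simeq Q\times_\cT\wt\cT$. Every point of $\cT$ is the image of a point of some $Q$ at which $Q\to\cT$ is smooth. The locus $\wt\cT_\bM$ is open and closed in $\wt\cT$.
\end{lem}

\begin{proof}
For a flat family $\cN$ over a scheme $B$, maps $\cN\to\cP_B$ correspond by adjunction to maps $\cN e\to\cE_B$. The fibres are torsion-free, so fibrewise injectivity can be tested on the smooth locus of $X$. It therefore holds for one map if and only if it holds for the other. Fibrewise injective maps are the same as injections with flat cokernel, which gives the first claim.

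Given $\cF\in\cT$, take $\cE=\mathcal L^{\oplus r}$ for a sufficiently ample line bundle $\mathcal L$. Then $\cF$ embeds into $\cE$, and $\Ext^i(\cF,\cE)=0$ for $i>0$, because $X$ is Gorenstein. Near $\cF$ the spaces $\Hom(\_,\cE)$ thus form a vector bundle, in which $Q$ is open.

The simple module $S_j$ at $x$ has a finite locally projective resolution over $\cA$. Hence $\langle S_j,\cV_x\rangle$ is locally constant on $\wt Q$, and so is $\langle S_j,\cN_x\rangle=-\langle S_j,\cV_x\rangle$ for $j\geq1$. By (\ref{dual}), these numbers and the rank determine $[\cN_x]$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every type $\bM$, the following holds:
\begin{enumerate}
\item The stack $\wt\cT_\bM$ is smooth, and $\pi_\bM$ is representable and projective.
\item The stratum $\cS_\bM$ is locally closed, its preimage in $\wt\cT_\bM$ is dense, and $\pi_\bM$ is an isomorphism over it. Thus $\pi_\bM$ is a desingularization of $\overline{\cS_\bM}$.
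\item We have $R^i\pi_{\bM*}\cO=0=R^i\pi_{\bM*}\omega$ for $i>0$. The normalization $\overline{\cS_\bM}^{\,\nu}$ is Cohen--Macaulay, and in characteristic zero it has rational singularities.
\item The points of $\overline{\cS_\bM}^{\,\nu}$ over a sheaf $\cF\in\cT$ correspond bijectively to the collections $(\ba_x)$ of vectors with non-negative integer entries such that
$$[\cF_x]-[M_x]=\rho(\ba_x)\quad\text{for all singular points }x.$$
In particular, $\cF$ lies in $\overline{\cS_\bM}$ if and only if such a collection exists. The reduced fibre over the point $(\ba_x)$ is $\prod_x\Gr^{\ba_x}(\sHom(\cG_x,\cF_x))$.
\item If all $M_x$ are symmetric, for example free, then $\overline{\cS_\bM}^{\,\nu}$ is Gorenstein and $\wt\cT_\bM\to\overline{\cS_\bM}^{\,\nu}$ is crepant.
\end{enumerate}
The same statements hold for the strata of each of the Quot schemes $Q$.
\end{thm}

\begin{proof}
Let $Q_\bM\subset Q$ and $\wt Q_\bM\subset\wt Q$ be the preimages of $\cS_\bM$ and $\wt\cT_\bM$. We prove the statements for $\pi:\wt Q_\bM\to Q$. By Lemma \ref{charts} they then follow for $\pi_\bM$. A relatively ample line bundle for $\pi_\bM$ is $\det R\Gamma(X,\cN)^{-1}$, which restricts to a Pl\"ucker bundle on each fibre.\\[1ex]
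Let $q=[\cF\subset\cE]$ be a point of $Q$. Over an infinitesimal neighbourhood of $q$, the quotients $\cV$ and $\cV e$ are killed by a fixed power of the ideal of the support of $\cE/\cF$. They decompose according to the points of this support, and the summands are modules over the completed stalks. So the completion of $\wt Q\to Q$ at $q$ is that of a product with one factor for each such point. A smooth point of $X$ contributes the identity of a smooth scheme. A singular point $x$ contributes the disjoint union of the maps $\pi_\bv$ of Section \ref{s4}, for $F=\cF_x$ and varying $\ba=\ba_x$.

By Proposition \ref{model}, $\wt Q$ is therefore smooth, which proves (1). By (\ref{class}), the piece indexed by $(\ba_x)$ belongs to $\wt Q_\bM$ exactly when the equations in (4) hold. Theorem \ref{local}, the K\"unneth formula and the theorem on formal functions now give the vanishing statements in (3). Theorem \ref{local} also shows that the products listed in (4) are precisely the connected components of the fibre of $\pi$ over $q$.\\[1ex]
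We turn to (2). Write $\bM\leq\bM'$ if $[M'_x]-[M_x]$ is a sum of Auslander--Reiten relations for all $x$. By Proposition \ref{pos}, this is a partial order. We have just seen that the closed set $\pi(\wt Q_\bM)$ is the union of the $Q_{\bM'}$ with $\bM'\geq\bM$. Hence $Q_\bM$ is open in it.

By Proposition \ref{pos} again, $\ba_x=0$ is the only solution over a point of $Q_\bM$. The fibre thus consists of the single point $\cN=\mathcal Hom(\cG,\cF)$. The differential $\Hom_\cA(\cN,\cV)\to\Hom(\cN e,\cV e)$ at this point is injective by Lemma \ref{sub}(2). Being proper, bijective and unramified over the reduced scheme $Q_\bM$, the map $\pi$ is an isomorphism there.

To prove density, let $D$ be a connected component of $\wt Q_\bM$. If the generic fibre of $D\to\pi(D)$ had dimension $m>0$, then $R^m\pi_*\omega$ would be non-zero by Serre duality on that fibre. So $\dim\pi(D)=\dim D$. Now let $\cN\in D$ lie over a point $[\cF\subset\cE]$ outside $Q_\bM$, so that some $\ba_x$ is non-zero. The point $\mathcal Hom(\cG,\cF)$ of $\wt Q$ has the same image in $Q$. By Proposition \ref{model} and the inequality $\delta(\bv-\ba_x)<\delta(\bv)$ of Corollary \ref{ineq}, it lies on a component of $\wt Q$ of dimension less than $\dim D$. The images of the finitely many such components cannot cover $\pi(D)$. So $D$ meets $\pi^{-1}(Q_\bM)$, and (2) is proved.\\[1ex]
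It follows that the Stein factorization of $\pi$ is a map $\pi':\wt Q_\bM\to\overline{Q_\bM}^{\,\nu}$ to the normalization. This proves (4), and shows that $R\pi'_*\cO=\cO$. By Grothendieck duality, the dualizing complex of each component of the normalization is a shift of $R\pi'_*\omega=\pi'_*\omega$. The normalization is thus Cohen--Macaulay with canonical sheaf $\pi'_*\omega$, which completes (3).

If all $M_x$ are symmetric, then $\omega$ is trivial on the completion along each fibre of $\pi'$, by Theorem \ref{local}. By formal functions, $\pi'_*\omega$ is invertible and pulls back to $\omega$. This is (5).
\end{proof}

\begin{cor}\label{moduli}
Let $U$ be one of the following schemes, with its reduced structure:
\begin{enumerate}
\item a fine compactified Jacobian of a connected curve $X$ with simple singularities;
\item the moduli space of stable torsion-free sheaves of rank $r$ and degree $d$ on an integral curve $X$ with simple singularities. For coprime $r$ and $d$ this is all of $U_X(r,d)$.
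\end{enumerate}
Then the normalization $U^\nu$ is Gorenstein. It has a projective crepant resolution $\pi:\wt U\to U^\nu$ by a moduli space of $\cA$-modules, which is an isomorphism over the locus of vector bundles and satisfies $R\pi_*\cO=\cO$.
\end{cor}

\begin{proof}
Vector bundles are dense in $U$, by \cite{MRV} in the first case and by \cite{Re} in the second. The corresponding open substack of $\cT$ is a ${\bf G}_m$-gerbe over the moduli space. We apply Theorem \ref{main} to the free type. Scalars act trivially on the fibres of $\pi_\bM$. A power of the relative polarization becomes of weight zero after twisting by a determinant of cohomology on $\cT$. So $\pi_\bM$ descends to a projective morphism, and all assertions can be checked on the gerbe.
\end{proof}

\begin{cor}
Let $k$ have characteristic zero, let $X$ be integral with simple singularities, and suppose that there is a stable sheaf of rank $r$ and degree $d$. Then the normalization of the moduli space $U_X(r,d)$ of semistable sheaves has rational singularities.
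\end{cor}

\begin{proof}
The space $U_X(r,d)$ is a good quotient $B/\!/\GL_m$, where $B$ is smooth over $\cT$. By \cite{Re} and Theorem \ref{main}, $B$ is irreducible and the normalization $B^\nu$ of $B_{\rm red}$ has rational singularities. So has $B^\nu/\!/\GL_m$, by \cite{Bou}. This quotient is finite over $U_X(r,d)$, and isomorphic to it over the dense open set of stable vector bundles. It is thus the normalization.
\end{proof}

\begin{rem}
All results concern reduced structures and normalizations. We make no claim on whether the stack $\cT$ itself is reduced or Cohen--Macaulay.
\end{rem}

\section{Examples}\label{s7}

In each example $X$ has a single singular point, and we describe the closure of the locus of vector bundles at a sheaf with completed stalk $F$. The almost split sequences can be found in \cite[Chapters 5 and 9]{Yo}; for simplicity we take $k$ of characteristic zero.

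\subsection{The node}
The non-free indecomposables are the two branches $M_1$ and $M_2$, and
$$\rho_1=\rho_2=[M_1]+[M_2]-[R].$$
For $F=R^{r-m}\oplus M_1^m\oplus M_2^m$, the equation of Theorem \ref{main} reads $a_1+a_2=m$. So there are $m+1$ branches. The module $\sHom(G,F)$ is semisimple, and the fibres are the products $\Gr^{a_1}(k^m)\times\Gr^{a_2}(k^m)$. This agrees with the local model of \cite{Se,Fa}, the variety of pairs of $m\times m$ matrices with both products zero, which has $m+1$ irreducible components.

\subsection{Type $A_{2n}$}
Here $R=k[[t^2,t^{2n+1}]]$ and $M_j=k[[t^2,t^{2(n-j)+1}]]$. The translation $\tau$ is trivial, and
$$\rho_j=2[M_j]-[M_{j-1}]-[M_{j+1}]\quad(j<n),\qquad\rho_n=[M_n]-[M_{n-1}].$$
These classes are linearly independent, and every lattice is symmetric. In every rank, the closure of every stratum is therefore unibranch, and its normalization is Gorenstein with a crepant resolution. In rank one, the solution for $F=M_i$ is $a_j=\min(i,j)$.

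\subsection{The ordinary triple point}
Let $R$ be of type $D_4$. The non-free indecomposables are the three branches $L_i$, the three unions $L_i'$ of the other two branches, the ideal $\mathfrak m$ and its dual $\mathfrak m^*$. The almost split sequences are
$$0\to\mathfrak m\to R\oplus\textstyle\bigoplus_iL_i\to\mathfrak m^*\to0,\qquad0\to\mathfrak m^*\to\textstyle\bigoplus_iL_i'\to\mathfrak m\to0,$$
$$0\to L_i'\to\mathfrak m\to L_i\to0,\qquad0\to L_i\to\mathfrak m^*\to L_i'\to0.$$
Denote the coefficients of the corresponding relations by $a$, $b$, $c_i$ and $d_i$. For $r=1$ and $F=L_1\oplus L_2\oplus L_3$, comparing coefficients gives
$$a=1,\qquad b=2,\qquad c_i+d_i=2,\qquad c_1+c_2+c_3=3.$$
The solutions are $(c_1,c_2,c_3)=(1,1,1)$ and the six permutations of $(0,1,2)$. The compactified Jacobian of an integral curve with an ordinary planar triple point thus has exactly seven branches along its deepest stratum, and the normalization of each of them has rational Gorenstein singularities.

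\end{document}
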